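\documentclass[amsmath,amssymb,12pt]{revtex4}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\me}[3]{\langle #1\vert #2\vert #3\rangle}
\newcommand{\hrest}{\mathcal{H}_{\text{rest}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{The Born Rule and the Optimal Definiteness of Randomizing Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dreyer proposed that quantum probabilities express ignorance of the environment
of a sensitive apparatus, a randomizing device. Assuming that unitary evolution
leaves the device with a definite outcome, he derived the Born rule for equal
amplitudes. We drop this assumption and determine how much of it can be
realized. For $n$ outcomes we construct a symmetric unitary device for which
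counting environment states gives the Born rule exactly for all amplitudes. On
every input the recorded branch has mean weight at least
$2/\sqrt n-(\ln n+4)/n$. We prove that no device can guarantee more than
$2/\sqrt n$, even if it is only required to avoid outcomes of zero amplitude.
This gives an asymptotically sharp form of the insolubility theorems for the
measurement problem. If the outcome must be the heaviest branch, the optimum
under the same weak requirement drops to $(1+o(1))\ln n/n$, and it is exactly
$(1+\frac12+\dots+\frac1n)/n$ for nondemolition devices. We also treat a single
spin, devices that make errors, and environments correlated with the system.
\end{abstract}

\maketitle

\section{Introduction}

No two runs of an experiment start with the apparatus and its surroundings in
the same microscopic state. It is tempting to look here for the origin of
quantum probabilities. Dreyer \cite{dreyer} developed this idea for an apparatus
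close to an instability, which he called a randomizing device. In his account
the evolution is unitary, the environment selects the outcome, and the
probability of an outcome is the fraction of environment states that lead to it.
From the symmetries of the device he obtained the Born rule \cite{born} for
amplitudes of equal magnitude.

That derivation assumes that the final state has a definite outcome. The
insolubility theorems show that this cannot hold for all inputs. We ask how
nearly it can hold. Our measure is the weight that the final state gives to the
recorded outcome, averaged over the environment, on the least favorable input.
Let $D_n$ be the supremum of this quantity over all devices with $n$ outcomes
whose probabilities obey the Born rule. Our main result is
\begin{equation}\label{eq:main}
\frac{2}{\sqrt n}-\frac{\ln n+4}{n}\ \le\ D_n\ \le\ \frac{2}{\sqrt n}.
\end{equation}
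The lower bound comes from an explicit device that has Dreyer's symmetries and
gives the Born rule for all amplitudes. An ideal von Neumann measurement reaches
only $1/n$, so a random environment does help. The best upper bound that we can
extract from earlier work is $\frac12(1+1/\sqrt n)$, which leaves room for the
recorded branch to carry half of the weight. By (\ref{eq:main}) the weight that
can be guaranteed tends to zero.

In section \ref{sec:rd} we define the devices and work out the example of a
single spin. Section \ref{sec:problem} reviews the insolubility theorems and
proves the upper bounds. In section \ref{sec:born} we construct devices that
obey the Born rule and show that the bounds are asymptotically attained. Section
\ref{sec:conclusion} discusses the consequences and what remains open.

\section{Randomizing Devices}\label{sec:rd}

The system has Hilbert space $\C^n$, $n\ge2$, with measured basis $\ket i$,
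$i\in I=\{1,\dots,n\}$. For a unit vector $\psi$ we write $q_i=|\psi_i|^2$. The
apparatus and the environment together have Hilbert space $\hrest$, of any
dimension. Their initial state $\chi$ is drawn from a probability measure $\mu$,
the ensemble, which does not depend on $\psi$. We write $\E$ for expectation.
The final state is $\Psi=U(\psi\otimes\chi)$ with $U$ unitary.

The pointer is described by positive operators $P_i$ with $\sum_iP_i\le1$. The
\emph{weight} of outcome $i$ is
\begin{equation}\label{eq:weights}
w_i=\me{\Psi}{P_i}{\Psi}=\me{\psi}{E_i}{\psi},
\qquad E_i\ge0,\qquad \sum_iE_i\le1,
\end{equation}
where $E_i=\me{\chi}{U^\dagger P_iU}{\chi}$ acts on $\C^n$ and depends on
$\chi$. We do not interpret $w_i$ as a probability. If $P_i$ is a projector,
$1-w_i$ is the squared distance of $\Psi$ from the subspace in which the pointer
reads $i$. Our upper bounds use only the form (\ref{eq:weights}). They therefore
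also hold for mixed states $\chi$, and for a unitary that varies from run to run
independently of $\psi$.

A \emph{readout} is any measurable rule that assigns an outcome $a\in I$ to the
final state. Since $U$ is invertible, this is the same as a function
$a(\psi,\chi)$ of the two initial states. A \emph{device} consists of $U$,
$\mu$, the $P_i$ and the readout. As in \cite{dreyer}, probabilities are
obtained by counting environment states:
\begin{equation}
p_i(\psi)=\mu\{\chi: a(\psi,\chi)=i\}.
\end{equation}
The \emph{definiteness} of the device is
\begin{equation}
D=\inf_\psi D(\psi),\qquad D(\psi)=\E\,w_a .
\end{equation}
The assumption that every run ends in an outcome state corresponds to $D=1$. A
solution for all practical purposes needs $D$ close to $1$.

We consider two requirements on the probabilities.
\begin{description}
\item[B] (Born rule) $p_i(\psi)=q_i$ for all $\psi$ and all $i$.
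\item[Z] (Zero rule) $p_i(\psi)=0$ whenever $\psi_i=0$.
\end{description}
Clearly \textbf{B} implies \textbf{Z}. The upper bounds will need only
\textbf{Z}.

Two simple devices show the tension between these requirements and definiteness.
The \emph{ideal device} has $E_i=\ket i\bra i$ for every $\chi$. With a readout
that obeys \textbf{B} it has $D(\psi)=\sum_iq_i^2$, so $D=1/n$. In the
\emph{blind device} the environment sends the pointer to a uniformly random
position, whatever the system does, and that position is read out. It has $D=1$
and violates \textbf{Z}.

For a single spin, $n=2$, the best compromise can be found exactly. Assume
\textbf{Z}. Replacing $E_2$ by $1-E_1$ only increases the weights, so we may
take $E_1+E_2=1$. Then $E_1-E_2=b+\mathbf v\cdot\boldsymbol\sigma$ with
$|b|+|\mathbf v|\le1$, and a state with Bloch vector $\mathbf r$ has weights
$\frac12[1\pm(b+\mathbf v\cdot\mathbf r)]$. Put
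\begin{equation}
c=2/\pi,\qquad s=\sqrt{1-c^2}.
\end{equation}
At the two poles the outcome is fixed by \textbf{Z}, and averaging over them
gives $2D-1\le\E\,v_z$. On the equator the recorded weight is at most the larger
weight. The mean of $|\cos\phi|$ is $c$, so averaging over the equator gives
$2D-1\le\E(|b|+cv_\perp)$, where $v_\perp^2=v_x^2+v_y^2$. By the Cauchy--Schwarz
inequality $sv_z+cv_\perp\le|\mathbf v|$. Hence
\begin{equation}\label{eq:spin}
(1+s)(2D-1)\le\E\,(|b|+|\mathbf v|)\le1 .
\end{equation}

To see that this is sharp, let $\tau=1/(s+s^2)<1$. With probability $\tau$ take
$b=0$ and $\mathbf v=(c\cos\phi,c\sin\phi,s)$ with $\phi$ uniform. Otherwise
take $\mathbf v=0$ and $b=\pm1$ with equal probability. At the poles read out
the outcome required by \textbf{Z}, which gives $2D(\psi)-1=\tau s=1/(1+s)$.
Elsewhere read out the heavier branch. For real $x,y$ the identity
$|x+y|+|x-y|=2\max(|x|,|y|)$ yields
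\begin{align}
\E|x+y\cos\phi|&=\E\max(|x|,|y\cos\phi|)
\ge\E\max(|x\sin\phi|,|y\cos\phi|)\nonumber\\
&=\E|x\sin\phi+y\cos\phi|=c\sqrt{x^2+y^2}.
\end{align}
Take $x=sr_z$ and $y=cr_\perp$. Since $s>c$, we get
$\E|\mathbf v\cdot\mathbf r|\ge c^2$ for the tilted measurement, and so
$2D(\psi)-1\ge1-\tau+\tau c^2=1/(1+s)$. Finitely many equally spaced values of
$\phi$ approximate these averages uniformly in $\psi$. Any finite ensemble of
measurements is realized by one unitary controlled by orthogonal environment
states. This proves our first result.

\begin{description}
\item[Theorem 1] For $n=2$ the supremum of $D$ over devices obeying \textbf{Z}
is
\begin{equation}
\frac12+\frac{1}{2\bigl(1+\sqrt{1-4/\pi^2}\bigr)}\approx0.782 .
\end{equation}
\end{description}

The bound came from testing one ensemble against a whole family of inputs. The
environment can favor any one superposition, but it does not know which one will
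arrive. With many outcomes this becomes a much stronger restriction.

\section{The measurement problem with many outcomes}\label{sec:problem}

The objection to explaining outcomes by the unknown state of the apparatus goes
back to von Neumann \cite{neumann} and Wigner \cite{wigner}. It was turned into
general insolubility theorems by Fine \cite{fine}, Shimony \cite{shimony}, and
Busch and Shimony \cite{busch}, and related to no-signalling by Bacciagaluppi
\cite{bacciagaluppi}. Bassi and Ghirardi \cite{bassi} allowed a random
environment, rare errors and pointer states that are only almost orthogonal.
Gr\"ubl \cite{grubl} extended their argument to mixed states. Their description
of the pointer needs no operators $P_i$ and is in that respect more general than
ours. They show that a device which nearly always gives the right definite
outcome on basis states fails to give a definite outcome on a superposition of
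two of them. This does not determine how close an arbitrary device can come.
Unitary mechanisms for single outcomes continue to be proposed and debated
\cite{landsman,heugten,liu}.

The closest quantitative result we know is due to Curran \emph{et al.}
\cite{curran}. Consider a basis measurement with white noise whose diagonal
weights are $A\ge1/n$. They prove that for any decomposition of it into other
measurements, the mean largest weight on the uniform superposition is at most
\begin{equation}\label{eq:curran}
\frac1n\Bigl(\sqrt A+\sqrt{(n-1)(1-A)}\Bigr)^2 ,
\end{equation}
and that a decomposition adapted to this state attains the bound. To apply this
here, enlarge the $E_i$ so that they sum to $1$ and average the device over
phases and permutations. This does not lower $D$, and \textbf{Z} gives $A\ge D$.
Expression (\ref{eq:curran}) decreases with $A$ and equals $A$ at
$A=\frac12(1+1/\sqrt n)$. One obtains
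\begin{equation}\label{eq:old}
D\le\tfrac12\bigl(1+1/\sqrt n\bigr).
\end{equation}
We now improve this for every $n$.

\subsection{The weight of the recorded branch}\label{sec:upper}

Fix $\chi$ and an integer $1\le k\le n$. Choose a uniformly random $k$-element
set $S\subseteq I$ and independent uniform phases $\theta_j$, and test the
device on
\begin{equation}\label{eq:test}
\psi=\frac1{\sqrt k}\sum_{j\in S}e^{\ii\theta_j}\ket j .
\end{equation}
A bar will denote the average over this choice. The ideal device gives weight
$1/k$ to each outcome in $S$. We want to bound the total excess over this value,
\begin{equation}
X=\sum_{i\in S}\Bigl(w_i-\frac1k\Bigr)_+ ,\qquad x_+=\max(x,0).
\end{equation}

Fix $i$ and condition on $i\in S$. Write
$\sqrt k\,\psi=e^{\ii\theta_i}\ket i+\zeta$. The vector $\zeta$ is independent
of $\theta_i$, and
\begin{equation}
\overline{\ket\zeta\bra\zeta}=\beta\,(1-\ket i\bra i),
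\qquad \beta=\frac{k-1}{n-1}.
\end{equation}
With $\alpha_i=\me{i}{E_i}{i}$ and
$\gamma=2\operatorname{Re}\bigl(e^{-\ii\theta_i}\me{i}{E_i}{\zeta}\bigr)$ we
have $kw_i=\alpha_i+\gamma+\me{\zeta}{E_i}{\zeta}$. Therefore
\begin{equation}\label{eq:split}
(kw_i-1)_+\le\me{\zeta}{E_i}{\zeta}+\bigl(\gamma-(1-\alpha_i)\bigr)_+ .
\end{equation}
The first term has average $\beta(\Tr E_i-\alpha_i)$. The second is the gain
from interference. The mean of $(2\cos\theta)_+^2$ is $1$, and $E_i^2\le E_i$,
so
\begin{equation}
\overline{\gamma_+^2}=\overline{|\me{i}{E_i}{\zeta}|^2}
=\beta\bigl(\me{i}{E_i^2}{i}-\alpha_i^2\bigr)\le\beta\,\alpha_i(1-\alpha_i).
\end{equation}
If $\alpha_i=1$, the second term in (\ref{eq:split}) vanishes. Otherwise we use
$(\gamma-y)_+\le\gamma_+^2/(4y)$, valid for $y>0$, with $y=1-\alpha_i$. In both
cases the second term has average at most $\beta\alpha_i/4$.

Each $i$ lies in $S$ with probability $k/n$, and $\sum_i\Tr E_i\le n$. Summing
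over $i$ we find, for every environment state,
\begin{equation}\label{eq:excess}
\overline X\le\frac\beta n\sum_i\Bigl(\Tr E_i-\frac34\alpha_i\Bigr)
\le\frac{k-1}{n-1}\Bigl(1-\frac{3}{4n}\sum_i\alpha_i\Bigr).
\end{equation}

Now assume \textbf{Z}. For each test state the outcome lies in $S$ almost
surely. Hence $w_a\le1/k+X$, and $D\le1/k+\E X$. Moreover
$\E\alpha_i=D(\ket i)\ge D$. Averaging over the test states and using
(\ref{eq:excess}) gives
\begin{equation}\label{eq:upper}
D\le\frac1k+\frac{k-1}{n-1}\Bigl(1-\frac34D\Bigr).
\end{equation}
The convex function $1/x+(x-1)/(n-1)$ equals $1/\sqrt n+1/(\sqrt n+1)$ at
$x=\sqrt n$, and $(2\sqrt n-1)/(n-1)$ at $x=\sqrt n+1$. For $n\ge4$ both values
are at most $2/\sqrt n$, and so is the value at $k=\lceil\sqrt n\,\rceil$. For
$n<4$ we have $2/\sqrt n>1$. We arrive at the upper half of (\ref{eq:main}).

\begin{description}
\item[Theorem 2] Every device obeying \textbf{Z} satisfies (\ref{eq:upper}) for
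$k=1,\dots,n$. In particular, $D\le2/\sqrt n$.
\end{description}

The case $k=2$ gives $D\le(2n+2)/(4n-1)$, which is already below (\ref{eq:old})
for all $n\ge3$. Theorem 1 covers $n=2$.

Inequality (\ref{eq:excess}) also counts the runs that do end with a nearly
definite outcome, with no assumption on the readout. Take $k=2$ and
$0\le\epsilon<1/2$. By Markov's inequality, the probability that one of the two
outcomes present in (\ref{eq:test}) receives weight at least $1-\epsilon$ is at
most
\begin{equation}
\frac{2}{(1-2\epsilon)(n-1)} .
\end{equation}
The blind device achieves $2/n$ by guessing. For small $\epsilon$ and large $n$
no device does appreciably better.

\subsection{The heaviest branch}\label{sec:heavy}

So far the readout was arbitrary. The most natural choice is a \emph{dominant}
readout, for which $w_a=\max_iw_i$, with ties broken in any way. We show that it
leads to a smaller bound, which holds even on average over all inputs. Let
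$H_n=1+\frac12+\dots+\frac1n$ and
\begin{equation}
F(z)=\max_i\me{z}{E_i}{z},\qquad z\in\C^n .
\end{equation}

Assume a dominant readout and \textbf{Z}. For each nonempty $S\subseteq I$
choose a countable dense set of unit vectors supported in $S$. For almost every
$\chi$, the maximum defining $F$ is attained in $S$ on all of these vectors, and
by continuity on all vectors supported in $S$. Fix a $\chi$ for which this holds
for every $S$. Then for every $z\ne0$ the maximum is attained at some $i$ with
$z_i\ne0$.

We claim that every subspace $V\subseteq\C^n$ of dimension $m\ge1$ contains a
unit vector at which at least $m$ outcomes share the largest weight. Since the
weights sum to at most $1$, this implies
\begin{equation}\label{eq:tie}
\min_{z\in V,\ \|z\|=1}F(z)\le\frac1m .
\end{equation}
The claim is a covering statement of Lusternik--Schnirelmann type; compare
Karasev's treatment of covers of projective space by sets that miss a hyperplane
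\cite{karasev}. We give a direct proof.

The case $m=1$ is trivial. Let $m\ge2$ and suppose the claim fails. The gap
between the largest and the $m$th largest weight then has a minimum $\delta>0$
on the unit sphere of $V$. At each point of the sphere at most $m-1$ of the
functions
\begin{equation}
\varphi_i(z)=\bigl(\delta-F(z)+\me{z}{E_i}{z}\bigr)_+
\end{equation}
are nonzero. Choose $u_1,\dots,u_n\in\C^{m-1}$ such that any $m-1$ of them are
linearly independent, and set
\begin{equation}
f(z)=\sum_i\varphi_i(z)\,z_i\,u_i .
\end{equation}
At least one coefficient is nonzero, because some maximizer has $z_i\ne0$. At
most $m-1$ are nonzero. Thus $f$ never vanishes. But $f$ is a continuous odd map
from $S^{2m-1}$ to $\mathbb R^{2m-2}$, and by the Borsuk--Ulam theorem such a
map has a zero. This proves the claim.

Let $L\subseteq I$ have $k$ elements. By (\ref{eq:tie}) and the max-min
principle, the $m$th largest eigenvalue of $\sum_{i\in L}E_i$ is at most
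$\min(1,k/m)$. Its trace is therefore at most $k(1+\ln(n/k))$. It follows that
the $k$th largest of the numbers $\Tr E_i$ is at most $1+\ln(n/k)$, so
\begin{equation}\label{eq:traces}
\sum_ie^{\Tr E_i}\le e\,nH_n .
\end{equation}

Let $g$ be a standard complex Gaussian vector in $\C^n$. Its direction is a
uniformly random state and is independent of $\|g\|^2$, which has mean $n$. The
uniform average of $F(\psi)$ is thus $\E_gF(g)/n$. The variable
$\me{g}{E_i}{g}$ is distributed as $\sum_m\lambda_m\xi_m$, where
$\lambda_m\le1/m$ are the decreasingly ordered eigenvalues of $E_i$ and the
$\xi_m$ are independent exponential variables of mean $1$. We have
$\Pr(\lambda_1\xi_1>y)\le e^{-y}$ for every real $y$. Conditioning on the other
$\xi_m$ gives
\begin{equation}\label{eq:tail}
\Pr\bigl(\me{g}{E_i}{g}>y\bigr)\le e^{-y}\prod_{m=2}^n\frac1{1-\lambda_m}
\le e^{-y}\,e^{\Tr E_i+1}.
\end{equation}
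For the last step note that $-\ln(1-\lambda)-\lambda$ increases with $\lambda$,
and that its sum over $\lambda=\frac12,\dots,\frac1n$ is $\ln n-H_n+1\le1$. By
(\ref{eq:traces}) and (\ref{eq:tail}),
$\Pr(F(g)>y)\le\min(1,e^2nH_ne^{-y})$. Integration over $y\ge0$ yields
\begin{equation}\label{eq:gauss}
\E_gF(g)\le\ln n+\ln H_n+3 .
\end{equation}

We call a device \emph{nondemolition} if $U$ preserves each subspace
$\ket j\otimes\hrest$ and the $P_i$ act on $\hrest$ alone. For such devices we
can replace (\ref{eq:gauss}) by an exact bound. The tool is the standard
exponential race, which we shall use again below. Let the $\xi_i$ be independent
exponential variables of mean $1$ and let $x$ be a probability vector. Put
$T=\min_{x_i>0}\xi_i/x_i$, call the minimizing index the \emph{winner}, and
write $\xi=Tx+\xi'$. On the event that $j$ wins we have $\xi'_j=0$, and the
change of variables, whose Jacobian is $x_j$, turns the density
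$e^{-\sum_i\xi_i}$ into
\begin{equation}\label{eq:race}
x_j\,e^{-T}\prod_{i\ne j}e^{-\xi'_i},\qquad T\ge0,\quad\xi'_i\ge0 .
\end{equation}
So $j$ wins with probability $x_j$. Given that it wins, $T$ and the $\xi'_i$
with $i\ne j$ are again independent exponential variables of mean $1$.

In a nondemolition device the $E_i$ are diagonal. Hence
$F(z)=G(|z_1|^2,\dots,|z_n|^2)$, where $G$ is a maximum of linear functions and
so is subadditive and positively homogeneous. Let $G_S$ be the mean of $G(\xi)$
when the $\xi_i$ with $i\in S$ are independent exponentials and the others are
zero. Then $\E_gF(g)=G_I$. Apply (\ref{eq:tie}) to the span of the $\ket i$ with
$i\in S$. It provides a probability vector $x$ on $S$ with $G(x)\le1/|S|$. The
race with this vector gives $G(\xi)\le TG(x)+G(\xi')$, and therefore
\begin{equation}
G_S\le\frac1{|S|}+\sum_{j\in S}x_j\,G_{S\setminus\{j\}} .
\end{equation}
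Starting from $G_\emptyset=0$, induction gives $G_S\le H_{|S|}$. We collect the
two estimates.

\begin{description}
\item[Theorem 3] Let a device have a dominant readout and obey \textbf{Z}. For
almost every environment state, the average of $w_a$ over uniformly random
$\psi$ is at most
\begin{equation}
\frac{\ln n+\ln H_n+3}{n}.
\end{equation}
For a nondemolition device it is at most $H_n/n$. The same bounds therefore hold
for $D$.
\end{description}

For the ideal device with a dominant readout this average is exactly $H_n/n$,
since the maximum of $n$ independent exponentials has mean $H_n$. Under the
hypotheses of Theorem 3, the environment thus brings no gain on a random input
at leading order, and none at all in the nondemolition case.

\section{The Born Rule}\label{sec:born}

We turn to constructions. Dreyer's derivation of the Born rule adapts symmetry
arguments of Deutsch \cite{deutsch}, Wallace \cite{wallace}, Saunders
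\cite{saunders} and Zurek \cite{zurek}, and refers to the last two for unequal
amplitudes. We instead specify the ensemble and compute the probabilities. That
the winner of an exponential race has the Born distribution is an old
observation. It underlies the hidden variable models of Wiener and Siegel
\cite{wiener}, and has been used again in \cite{aerts,kadri}. In those works the
race is a selection rule added to the quantum state. Our task is to tie the
selected outcome to the weight that a unitary evolution gives it.

\subsection{Symmetries}

All devices below have the same form. The pointer has orthonormal states
$\ket0,\ket1,\dots,\ket n$ and starts in the neutral state $\ket0$. The operator
$P_i$ projects on pointer state $\ket i$. The environment is finite dimensional.
We say that a spin \emph{stores} a number $\lambda\in[0,1]$ if its state is
$\sqrt\lambda\,\ket{\uparrow}+\sqrt{1-\lambda}\,\ket{\downarrow}$.

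The unitary is controlled by the basis states of the system and the environment.
For each value of the controls it \emph{moves the pointer} to a unit vector
$\ket\omega\perp\ket0$, by which we mean that it applies the reflection
$1-(\ket0-\ket\omega)(\bra0-\bra\omega)$. Such a device is nondemolition. Also
$U=U^\dagger$, so $U$ is generated in unit time by the Hamiltonian $\pi(1-U)/2$.

This Hamiltonian commutes with the diagonal phase transformations of the system.
In each of our devices it also commutes with permutations of $I$, acting jointly
on the system, the pointer and the labels in the environment. The ensemble is
invariant under these transformations, and the readout is covariant almost
surely. We call such devices \emph{symmetric}. They satisfy the two properties
on which \cite{dreyer} rests: the $p_i$ do not depend on the phases of the
amplitudes, and they are permuted when the amplitudes are.

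These symmetries do not suffice for unequal amplitudes. Let the environment hold
a uniformly random ranking $\rho$, a bijection from $I$ to $\{1,\dots,n\}$. If
the system is in $\ket j$, move the pointer to
$\rho(j)^{-1/2}\sum_{i:\rho(i)\le\rho(j)}\ket i$. The weights are
\begin{equation}
w_i=\sum_{j:\rho(j)\ge\rho(i)}\frac{q_j}{\rho(j)} .
\end{equation}
Read out the outcome of lowest rank among those with $q_i>0$. Its weight is
$\sum_jq_j/\rho(j)$, which is maximal and has mean $H_n/n$ for every $\psi$.
This device is symmetric, has a dominant readout and obeys \textbf{Z}. Yet it
gives the same probability to all outcomes of nonzero amplitude. It also shows
that Theorem 3 is sharp.

\begin{description}
\item[Theorem 4] Among devices that have a dominant readout and obey \textbf{Z},
the supremum of $D$ is $(1+o(1))\ln n/n$. Among the nondemolition ones the
maximum is exactly $H_n/n$.
\end{description}

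\subsection{From a race to the Born rule}\label{sec:racedevice}

A different ensemble gives the Born rule with a dominant readout. Draw
independent exponentials $\xi_1,\dots,\xi_n$ of mean $1$. Let the environment
consist of $n$ spins, of which the $j$th stores
$\kappa_j=(\min_l\xi_l)/\xi_j$. If the system is in $\ket j$ and spin $j$ is up,
move the pointer to $\ket j$. If the system is in $\ket j$ and spin $j$ is down,
move it to $n^{-1/2}\sum_{i\in I}\ket i$. These cases belong to orthogonal
states of the controls, so
\begin{equation}
w_i=\kappa_iq_i+\frac1n\sum_j(1-\kappa_j)q_j .
\end{equation}
The second term does not depend on $i$. The heaviest branch is therefore the one
that maximizes $q_i/\xi_i$. It is the winner of the race with $x=q$, and by
(\ref{eq:race})
\begin{equation}
p_i(\psi)=|\psi_i|^2\qquad\text{for all }\psi .
\end{equation}
The outcome of this symmetric device is determined by the reduced state of the
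pointer alone. Its definiteness lies between $1/n$ and $H_n/n$. By Theorem 3, a
device that reaches order $1/\sqrt n$ must use another kind of readout.

\subsection{An optimal device}\label{sec:optimal}

We combine the blind device and the ideal device. A small random set of basis
states is measured faithfully, and all others send the pointer to one random
default position.

Let $t=(\ln n)/\sqrt n$. Draw independently a uniform default $J\in I$, a
uniform number $u\in[0,1)$, and exponentials $\xi_1,\dots,\xi_n$ of mean $1$.
Put $R=\{i:\xi_i\le t\}$. The environment consists of a register in the basis
state $\ket{J,R}$ and of $n+1$ spins that store $u$ and the numbers
$e^{-\xi_i}$. If the system is in $\ket i$, move the pointer to $\ket i$ when
$i\in R$ and to $\ket J$ when $i\notin R$. Then
\begin{equation}\label{eq:optweights}
w_J\ge\sum_{i\notin R}q_i,\qquad w_i\ge q_i\quad\text{for }i\in R .
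\end{equation}

The readout accepts the default as often as the Born rule permits, which is the
usual maximal coupling of two distributions. Define
\begin{equation}
r_i=\Bigl(q_i-\frac1n\Bigr)_+,\qquad r=\sum_ir_i,\qquad
1-r=\sum_i\min\Bigl(q_i,\frac1n\Bigr).
\end{equation}
If $u<nq_J$, the outcome is $J$. Otherwise it is the winner of the race run with
the same $\xi_i$ and with $x_i=r_i/r$. The first case has probability $1-r$. If
$r=0$, all $q_i$ equal $1/n$ and the second case never occurs. The choice
between the cases is independent of the $\xi_i$. Hence
\begin{equation}
p_i(\psi)=\min\Bigl(q_i,\frac1n\Bigr)+r_i=q_i ,
\end{equation}
and the device obeys \textbf{B}.

We now bound its definiteness. Each $i$ lies outside $R$ with probability
$e^{-t}$. By (\ref{eq:optweights}) the first case contributes at least
$(1-r)e^{-t}$ to $D(\psi)$. In the second case the winner $i$ has $\xi_i=x_iT$.
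By (\ref{eq:race}), the probability that $i$ wins and lies in $R$ is
$x_i(1-e^{-t/x_i})$. Its weight is then at least $q_i\ge rx_i$. Thus
\begin{equation}\label{eq:twoterms}
D(\psi)\ge(1-r)e^{-t}+r^2\sum_{i:r_i>0}h(x_i),\qquad
h(x)=x^2\bigl(1-e^{-t/x}\bigr).
\end{equation}
The function $h$ is convex on $x>0$, since
\begin{equation}
h''(x)=2\Bigl[1-e^{-t/x}\Bigl(1+\frac tx+\frac{t^2}{2x^2}\Bigr)\Bigr]\ge0 .
\end{equation}
Suppose that $k\ge1$ of the $r_i$ are positive. By Jensen's inequality the sum
in (\ref{eq:twoterms}) is at least $kh(1/k)=\ell(k)$, where
\begin{equation}
\ell(y)=\frac{1-e^{-ty}}{y}=\int_0^te^{-yt'}\,dt'
\end{equation}
is decreasing. Put $y=n(1-r)$. Each of the $k$ indices contributes $1/n$ to
$1-r$, so $k\le y$ and $\ell(k)\ge\ell(y)$. Using $r^2\ge1-2y/n$ and
$\ell(y)\le1/y$ we obtain
\begin{equation}\label{eq:onevariable}
D(\psi)\ge e^{-t}\,\frac yn+r^2\ell(y)\ge e^{-t}\,\frac yn+\ell(y)-\frac2n .
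\end{equation}
This also holds when $r=0$.

There are two ranges. If $y\le\sqrt n/2$, then
$\ell(y)\ge\ell(\sqrt n/2)=2/\sqrt n-2/n$, so $D(\psi)\ge2/\sqrt n-4/n$. If
$y\ge\sqrt n/2$, then $e^{-ty}/y\le2/n$, and
\begin{equation}
D(\psi)\ge e^{-t}\,\frac yn+\frac1y-\frac4n
\ge\frac{2e^{-t/2}}{\sqrt n}-\frac4n
\ge\frac2{\sqrt n}-\frac{\ln n+4}{n}.
\end{equation}
Together with Theorem 2 this proves (\ref{eq:main}).

\begin{description}
\item[Theorem 5] For every $n\ge2$ there is a finite dimensional, symmetric,
nondemolition device that obeys the Born rule exactly and has
\begin{equation}
D\ge\frac2{\sqrt n}-\frac{\ln n+4}{n}.
\end{equation}
Consequently $\sqrt n\,D_n\to2$. The limit is the same if \textbf{B} is weakened
to \textbf{Z}.
\end{description}

\subsection{Errors and correlations}

There are two ways to weaken the assumptions. The device may sometimes report an
outcome of zero amplitude, and the ensemble may depend on the input, as in
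Schulman's theory of special states \cite{schulman}. Suppose that on every input
the outcomes of zero amplitude have total probability at most $\eta$. Suppose
also that the ensemble $\mu_\psi$ used on input $\psi$ satisfies
$\mu_\psi\le K\mu$, for one probability measure $\mu$ and a constant $K\ge1$.
Probabilities and definiteness are now computed with $\mu_\psi$.

For a test state (\ref{eq:test}) we have $w_a\le1/k+X$ when $a\in S$, and
$w_a\le1$ otherwise. Since $X\ge0$, it follows that
$D(\psi)\le\eta+1/k+K\,\E_\mu X$. Inequality (\ref{eq:excess}) gives
$D\le\eta+1/k+K(k-1)/(n-1)$, and we choose $k=\lceil\sqrt{(n-1)/K}\,\rceil$.

For the converse let $N=n/K>1$. In section \ref{sec:optimal} draw $J$ from a
distribution $\nu$ with $\min(q_i,1/N)\le\nu_i\le1/N$. Such a distribution
exists, because the lower limits sum to at most $1$ and the upper limits sum to
$K$. It exceeds the uniform distribution by a factor of at most $K$. Accept the
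default if $u\nu_J<\min(q_J,1/N)$, and put $r_i=(q_i-1/N)_+$ and
$t=(\ln N)/\sqrt N$. The default is then accepted with value $i$ with
probability $\min(q_i,1/N)$. The verification of \textbf{B} and all estimates
from (\ref{eq:twoterms}) on hold with $N$ in place of $n$. This gives our last
result.

\begin{description}
\item[Theorem 6] With error probability $\eta$ and correlation factor $K$, every
device satisfies
\begin{equation}
D\le\eta+2\sqrt{\frac{K}{n-1}} .
\end{equation}
For $1\le K<n$ and $N=n/K$ there is a device with correlation factor $K$ that
obeys \textbf{B} and has $D\ge2/\sqrt N-(\ln N+4)/N$.
\end{description}

For $\eta=0$ the two bounds agree asymptotically whenever $n/K\to\infty$. The
coefficient of $\eta$ cannot be lowered either. A device that acts as the blind
device with probability $\eta$, and otherwise obeys \textbf{B}, has $D\ge\eta$.

\section{Conclusion}\label{sec:conclusion}

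Dreyer's proposal has a statistical part and a dynamical part. The statistical
part can be realized in full. There are symmetric unitary devices in which the
environment determines the readout and counting environment states gives the
Born rule for all amplitudes. One of them is read simply by taking the heaviest
branch. They are mathematical constructions, and we do not claim that a magnet
near its transition has the ensembles they need.

The dynamical part requires the final state to lie close to the recorded
outcome. We have found how far this can be achieved. A random environment raises
the guaranteed weight of the recorded branch from $1/n$ to
$(2+o(1))/\sqrt n$, and no further. For a register of $M$ spins there is always
an input on which the mean recorded weight is at most about $2^{1-M/2}$. The
size of the apparatus and its sensitivity do not enter this bound. To keep the
weight above a fixed positive value as $n$ grows, the device must report
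impossible outcomes at a fixed rate, or the input must enhance the probability
of some environment states by a factor proportional to $n$.

Three questions remain open. We have not found the exact value of $D_n$ at
finite $n$; the device that attains Theorem 1 obeys only \textbf{Z}. We do not
know whether the bound $H_n/n$ of Theorem 3 holds without the nondemolition
assumption. Finally, when a dominant readout and the exact Born rule are
required together, our bounds place the optimum between $1/n$ and
$(1+o(1))\ln n/n$, and we have not closed this gap.

\end{document}
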